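\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\cocf}{$co\mathcal{CF}$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thompson's group $V$ and the deterministic case of Lehnert's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F10; Secondary 20F65, 68Q45}

\begin{abstract}
The algorithm of Lehnert and Schweitzer for the co-word problem of
R.~Thompson's group $V$ chooses a cyclic permutation of its input and then runs
one of finitely many deterministic pushdown automata. We show that every
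finitely generated group with an algorithm of this kind embeds into $V$. Thus
the finitely generated subgroups of $V$ correspond exactly to a class of formal
languages, as the virtually free groups do in the theorem of Muller and Schupp.
The conclusion persists if the automaton may make $o(n)$ nondeterministic moves
on words of length $n$. Lehnert's conjecture is the same statement with $O(n)$
in place of $o(n)$. We also show that $V$ is universal among the groups which
are syntactic monoids of deterministic context-free languages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and background}
Two classical theorems identify a class of groups with a class of formal
languages. Anisimov \cite{anisimov} shows that a finitely generated group has
regular word problem exactly when it is finite. Muller and Schupp \cite{ms1},
together with Dunwoody \cite{dunwoody}, show that it has context-free word
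problem exactly when it is virtually free.

Holt, Rees, R\"over and Thomas \cite{hrrt} study the next natural class. The
\emph{co-word problem} $coWP(G)$ is the set of words in the generators of $G$
which do not represent the identity, and $G$ is a \cocf{} group if this language
is context-free. Lehnert and Schweitzer \cite{ls} prove that R.~Thompson's group
$V$ is a \cocf{} group. Lehnert \cite{lehnert} proposes a universal group for the
class, and Bleak, Matucci and Neunh\"offer \cite{bmn} embed his group into $V$.
This gives his conjecture its usual form.

\begin{conjecture}[Lehnert]\label{conj}
Every \cocf{} group embeds into $V$.
\end{conjecture}

The closest earlier result in this direction concerns subgroups. A subgroup $H$
of a finitely generated group is \emph{context-free} if the words representing
elements of $H$ form a context-free language \cite{csw}.

\begin{theorem}[Jaspars {\cite[Theorem 1]{jaspars}}]\label{thm:jaspars}
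A subgroup $H$ of a finitely generated group $G$ is context-free if and only if
it is the preimage of the stabiliser of $0^\omega$ under a homomorphism
$G\to V$.
\end{theorem}

Consequently, $G$ embeds into $V$ if and only if it has finitely many
context-free subgroups whose normal cores intersect trivially. This
characterisation is proved independently by Bodart, D'Angeli, Perego and Rodaro
\cite{bdpr}, who use it to embed all previously known \cocf{} groups into $V$.

These results start from an automaton which already describes an action of $G$.
An automaton which merely certifies that words are non-trivial need not describe
one. Its moves may be irreversible, its stack may grow without bound on trivial
words, and it may accept one word for an element and reject another. Our purpose
is to extract group actions from such automata.

\subsection{Our results, and what remains}
The \emph{cyclic closure} of a language $L$ is $\{vu \mid uv\in L\}$. Two
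transitions of a pushdown automaton \emph{compete} if they start from the same
state and stack symbol, and either they read the same letter or one of them
reads no letter. A \emph{guess} is a use of a transition which competes with
another. A language is \emph{accepted with $o(n)$ guesses} if it is the language
of a pushdown automaton on which each accepted word of length $n$ has an
accepting run with at most $f(n)$ guesses, where $f(n)/n\to0$. See \cite{glw}
for the hierarchy obtained by limiting nondeterminism.

\begin{theorem}\label{thm:main}
Let $G$ be a group with a finite generating set. The following are equivalent.
\begin{enumerate}
\item There is an embedding of $G$ into $V$.
\item $coWP(G)$ is the cyclic closure of a finite union of deterministic
context-free languages.
\item $coWP(G)$ is the cyclic closure of a language accepted with $o(n)$
guesses.
\end{enumerate}
\end{theorem}

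The implication from (1) to (2) is what the proof of Lehnert and Schweitzer
gives, as Birget \cite{birget} makes explicit. Clearly (2) implies (3). Our
contribution is that (3) implies (1).

Every context-free language is accepted with $O(n)$ guesses, by the Greibach
normal form, and its cyclic closure is again context-free \cite{maslov}. So (3)
with $O(n)$ in place of $o(n)$ says precisely that $G$ is a \cocf{} group. We do
not decide Conjecture~\ref{conj} here. Theorem~\ref{thm:main} shows that it can
fail only for a group whose co-word problem requires a linear number of guesses.

The theorem follows from a statement about a single automaton and an arbitrary
finitely generated group. We allow the automaton finitely many extra input
letters, called \emph{hints}, which represent the identity.

\begin{theorem}\label{thm:hints}
Let $G$ be a finitely generated group. Let $L$ be a deterministic context-free
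language of words in the generators and hints, none of which represents the
identity. Then there is a homomorphism $\varphi:G\to V$ with the following
property. For each $g\in\ker\varphi$ there are $\eta>0$ and arbitrarily long
words $W$ in the generators, representing $g$, such that no cyclic permutation
of $W$ can be turned into a word of $L$ by inserting at most $\eta|W|$ hints.
\end{theorem}

In particular, deterministic pushdown automata separate exactly the same
elements from the identity as homomorphisms to $V$ do.

\begin{corollary}\label{cor:separation}
An element $g$ of a finitely generated group has non-trivial image under some
homomorphism to $V$ if and only if some deterministic context-free language
contains all words representing $g$ and no word representing the identity.
\end{corollary}

The same construction gives a second universal property of $V$.

\begin{theorem}\label{thm:syntactic}
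If the syntactic monoid of a deterministic context-free language is a group,
then it embeds into $V$. The group $V$ is itself such a syntactic monoid.
\end{theorem}

In Section~\ref{sec:terms} we attach a subgroup of $G$ to each symbol of the
automaton. In Sections~\ref{sec:tame} and~\ref{sec:wild} we build from these
subgroups finitely many homomorphisms to $V$, whose product is $\varphi$. In
Section~\ref{sec:random} we construct a random word for a given element of
$\ker\varphi$. Any accepting computation on this word can be altered to accept a
trivial word, so there is no such computation. Section~\ref{sec:final} deduces
the other results.

We do not know how much nondeterminism helps for groups without proper
quotients.

\begin{question}
Does every simple \cocf{} group embed into $V$?
\end{question}

\section{Decomposition of pushdown computations}\label{sec:terms}

Fix a group $G$, a finite non-empty alphabet $\Sigma=S\sqcup S^{-1}$ of
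generators, and a finite set $\Theta$ of hints. A \emph{word} is an element of
$\Sigma^*$, and a \emph{hinted word} is an element of $(\Sigma\cup\Theta)^*$. We
write $\val w\in G$ for the \emph{value} of $w$. All actions are on the right.

The \emph{norm} $\|w\|$ is the largest length in $G$ of the value of a prefix of
$w$. Thus $\|uv\|\le\|u\|+\|v\|$, and a factor of $w$ has norm at most $2\|w\|$.
The words of a given value and of norm at most $D$ form a regular language. We
freely use the closure of the context-free languages under regular operations,
substitution, and left and right quotients by regular languages \cite{hu}.

A \emph{$V$-kernel} is the kernel of a homomorphism $G\to V$. As $V\times V$
embeds into $V$, a finite intersection of $V$-kernels is a $V$-kernel. By
Theorem~\ref{thm:jaspars}, every context-free subgroup contains a $V$-kernel.

\subsection{Configurations as terms}
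We use the standard description of deterministic pushdown automata by
first-order grammars (see Jan\v{c}ar \cite{jancar}), which removes
$\eps$-moves.

A \emph{term automaton} has finitely many \emph{symbols}, each with an arity and
some declared accepting, and an initial term without variables. For each symbol
$A$ of arity $r$ and each $a\in\Sigma\cup\Theta$, it specifies a finite term
$A\cdot a$ in the variables $x_1,\dots,x_r$, which may be a single variable. The
letter $a$ acts on $A(t_1,\dots,t_r)$ by substituting $t_i$ for $x_i$ in
$A\cdot a$. No letter acts on a variable. A hinted word is accepted if it takes
the initial term to a term with accepting root.

Every deterministic context-free language is accepted by a term automaton.
Indeed, take a deterministic pushdown automaton in the usual normal form. Each
pair $p\gamma$ of a state and a stack symbol either has a single $\eps$-move,
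which pops $\gamma$, or is \emph{stable} and has exactly one move for each
letter. The stack is never emptied, and acceptance depends on the stable pair
reached. Encode the configuration with state $p$ and stack $\sigma$ as a term
$\langle p,\sigma\rangle$, where $\langle p,\eps\rangle=x_p$ and
\[
\langle p,\gamma\sigma\rangle=
\begin{cases}
\langle q,\sigma\rangle & \text{if $p\gamma$ has an $\eps$-move to the state $q$,}\\
[p\gamma]\bigl((\langle q,\sigma\rangle)_{q}\bigr) & \text{if $p\gamma$ is stable.}
\end{cases}
\]
For a move from $p\gamma$ to $q\beta$ reading $a$, put
$[p\gamma]\cdot a=\langle q,\beta\rangle$. In the initial configuration, replace
the variables by a dummy symbol of arity zero.

From now on we fix a term automaton.

\subsection{The subgroup attached to a symbol}
We write $A\cdot w$ for $A(x_1,\dots,x_r)\cdot w$, when this is defined. A hinted
word $w$ is an \emph{exit word} for $A$, at $j$, if $A\cdot w=x_j$. It is
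\emph{internal} for $A$ if $A\cdot w$ is defined and is not a variable. A word
$w$ \emph{leads} from $A$ to $B$ if $A\cdot w$ has root $B$, and a \emph{loop} at
$A$ is a word leading from $A$ to $A$.

The exit words at $j$ form a context-free language. It is generated by a grammar
with rules $[A,j]\to a[A\cdot a,j]$, $[x_j,j]\to\eps$ and
$[B(t_1,\dots,t_r),j]\to[B,i][t_i,j]$, where the terms range over subterms of the
terms $A\cdot a$. Similarly, the loops at $A$ form a context-free language.

Let $M_A$ be the monoid of values of loops at $A$, and put
\[
K_A=\bigl\langle\, \val{s'}\,\val s^{\,-1} \bigm| s,s'\in\Sigma^*,\ A\cdot s=A\cdot s' \,\bigr\rangle\le G.
\]
The given generating set is closed under inverses. Prefixing $w$ to $s$ and $s'$
shows that
\begin{equation}\label{eq:conj}
\val w\,K_B\,\val w^{\,-1}\le K_A\qquad\text{whenever $w$ leads from $A$ to $B$.}
\end{equation}
Let $X_A$ be the Schreier graph on $K_A\backslash G$, and let $I_A$ be the set of
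vertices $K_A\val u$, where $u$ is an internal word for $A$.

Reading an exit word for the root of a term produces a proper subterm, and so
lowers the depth. This has the following immediate consequence.

\begin{lemma}\label{lem:floor}
Let $t$ be a term, and let $\mathcal W$ be a prefix-closed set of words such that
each $t\cdot w$ with $w\in\mathcal W$ is defined and is not a variable. Suppose
that $t\cdot w_0$ has least depth among these terms, and let $B$ be its root.
Then every $z$ with $w_0z\in\mathcal W$ is internal for $B$.
\end{lemma}

\subsection{Lids}
An internal word $u\in\Sigma^*$ is a \emph{$D$-lid} for $A$ if $\|v\|>D$ for
every $v\in\Sigma^*$ such that $uv$ is an exit word for $A$. Two properties
follow from the definition.
\begin{enumerate}
\item[(L1)] If $u$ is a $D$-lid and $\|v\|\le D$, then $uv$ is a
$(D-\|v\|)$-lid.
\item[(L2)] If $z$ leads from $B$ to $A$ and $u$ is a $D$-lid for $A$, then $zu$
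is a $D$-lid for $B$.
\end{enumerate}
Fix $c$ such that, whenever a symbol has an exit word at $j$ in $\Sigma^*$, it
has one of length at most $c$.

\begin{lemma}\label{lem:stack}
If a loop $m$ at $A$ is a $(2D+c)$-lid, then $m^nw$ is a $D$-lid for every word
$w$ and every $n>|w|$.
\end{lemma}

\begin{proof}
Write $A\cdot m=A(t_1,\dots,t_r)$, and suppose that $m^nv$ is an exit word. Then
$v=v_1\cdots v_n$, where $A\cdot mv_1=x_{j_1}$ and
$t_{j_{i-1}}\cdot v_i=x_{j_i}$ for $i>1$. Inductively, there is an exit word $e$
at $j_{i-1}$ with $|e|\le c$, and then $mev_i$ is an exit word at $j_i$. Hence
$\|v_i\|>2D$ for every $i$. In particular $|v|\ge n$, so $m^nw$ is internal. If
$v=wv'$, then some $v_i$ is a factor of $v'$, and so $\|v'\|>D$.
\end{proof}

\section{Homomorphisms to $V$ from tame symbols}\label{sec:tame}

We call a symbol $A$ \emph{tame} if there is a $V$-kernel $N$ with the following
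property: for each $h\in N$ there is $R\geq0$ such that $h$ fixes every vertex of
$X_A$ whose $R$-ball lies in $I_A$. Otherwise $A$ is \emph{wild}. If $K_A$
contains a $V$-kernel, then $A$ is tame. In this section we show that a wild
symbol $A$ has $D$-lids with values in $K_A$ for every $D$.

We first describe how the automaton follows paths in $I_A$. All exit words
$e\in\Sigma^*$ at $j$ give the same vertex $y_j=K_A\val e$. For $y\in I_A$, fix
an internal word $u_y$ with $K_A\val{u_y}=y$. To \emph{simulate} a word from $y$,
read it from the term $A\cdot u_y$. Whenever a variable $x_j$ appears, continue
from $A\cdot u_{y_j}$ if $y_j\in I_A$, and stop otherwise. At each stage the
current term is $A\cdot u$ for some $u$ such that $K_A\val u$ is the current
vertex of the path.

Let $L(y,j)$ be the set of words whose simulation from $y$ produces $x_j$ at the
last letter. It is obtained by regular operations from finitely many left
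quotients of languages of exit words, so it is context-free.

\begin{lemma}\label{lem:full}
Suppose that $I_A$ contains every vertex of $X_A$ and that, for some $D$, no
$D$-lid for $A$ has its value in $K_A$. Then $K_A$ is context-free, and so $A$ is
tame.
\end{lemma}

\begin{proof}
Let $y$ be the vertex $K_A$. We claim that $\val w\in K_A$ if and only if
$wv\in L(y,j)$ for some $j$ and some $v$ with $\|v\|\le D$ and $K_A\val v=y_j$.
The condition is sufficient, since it gives $K_A\val w\,\val v=K_A\val v$.
Conversely, if $\val w\in K_A$, then the simulation of $w$ leaves a term
$A\cdot u$ with $u$ internal and $\val u\in K_A$. As $u$ is not a $D$-lid, a
suitable $v$ exists. The claim describes the words with value in $K_A$ as a
finite union of quotients of context-free languages by regular ones.
\end{proof}

Consider a Schreier graph of the free group on $S$, with a base vertex. A
\emph{cone of level $n$} is a component of the subgraph induced on the vertices
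at distance at least $n$ from the base. Its \emph{frontier} consists of its
vertices at distance exactly $n$. Ceccherini-Silberstein and Woess \cite{csw},
building on \cite{ms2}, prove that the labels of closed paths at the base form a
context-free language if and only if there are finitely many cones up to
isomorphisms preserving labels and frontiers. The next proof passes to periodic
limits of such a graph. Limits of context-free graphs are also studied in
\cite{bdpr}.

\begin{lemma}\label{lem:proper}
If some vertex of $X_A$ is not in $I_A$, then $A$ is tame.
\end{lemma}

\begin{proof}
Let $Y$ be the finite set of those $y_j$ which are not in $I_A$. Every edge
leaving $I_A$ ends in $Y$, so we may choose a base vertex in $Y$. Take the
connected graph formed by the edges with an endpoint in $I_A$. Complete it to a
Schreier graph $\Gamma$ of the free group by attaching trees at the vertices of
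$Y$.

A closed path at the base which avoids the attached trees is a concatenation of
paths from $Y$ to $Y$ through $I_A$. Each of these consists of an edge to some
$y\in I_A$, followed by a path labelled by a word of some $L(y,j)$ with
$y_j\in Y$. General closed paths arise from these by inserting freely trivial
words. So their labels form a context-free language, and $\Gamma$ has a finite
number $T$ of types of cones. Choose $n_0$ greater than the distance from the
base to any vertex of $Y$. A cone of level at least $n_0$ which meets $I_A$ lies
in $I_A$, and is thus a subgraph of $X_A$.

Consider a pair $E'\subset E$ of isomorphic cones in $I_A$, of different levels
between $n_0$ and $n_0+T$. There are finitely many such pairs. Let $Z$ be the
union of a chain $E=E_0\subset E_1\subset\cdots$ in which each inclusion is a
copy of $E'\subset E$. Every vertex of $E'$ has all its edges in $E$. Hence every
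word labels a path from every vertex of $Z$, and this path lies in a copy of
$E\subset X_A$. Words of value $1$ therefore label closed paths, and $Z$ is a
Schreier graph of $G$.

Let $O$ be the graph formed by the edges of $Z$ outside $E_0$, with the frontier
of $E_0$ as its frontier. It consists of a finite graph to which finitely many
cones and one copy of $O$ are attached along their frontiers. Likewise, each cone
consists of a finite graph with finitely many cones attached. These
decompositions give a context-free grammar for the labels of paths between
frontier vertices in $O$ and in each type of cone. Since $Z=E_0\cup O$, the
stabiliser of a frontier vertex of $E_0$ is a context-free subgroup. Thus some
$V$-kernel $N$ acts trivially on all of the finitely many graphs $Z$.

Let $\val w\in N$, put $R=n_0+T+|w|$, and suppose that the $R$-ball about $y$
lies in $I_A$. Then $y$ is at distance more than $R$ from the base. Two of the
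cones containing $y$ with levels $n_0,\dots,n_0+T$ form a pair $E'\subset E$ as
above. The path labelled $w$ from $y$ stays in $E$, and it is closed in $Z$.
Hence $\val w$ fixes $y$.
\end{proof}

Fix a $V$-kernel $N_0$ which witnesses the tameness of all tame symbols. Given
$h\in N_0$, choose a radius $R$ which serves for all of them. A \emph{tour} for
$h$ is a non-empty word $U$ of value $1$ such that every element of length at
most $R$ is the value of a prefix of $U$.

\begin{lemma}\label{lem:tour}
Let $U=pp'$ be a tour for $h\in N_0$. If $p'p$ is internal for a tame symbol $A$,
then $\val p^{\,-1}h\,\val p\in K_A$.
\end{lemma}

\begin{proof}
The prefixes of $p'p$ show that the $R$-ball about $K_A\val p^{\,-1}$ lies in
$I_A$. So $h$ fixes this vertex.
\end{proof}

\section{Homomorphisms to $V$ from wild symbols}\label{sec:wild}

For a wild symbol, $K_A$ contains no $V$-kernel. We will find one in the monoid
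$M_A$ instead, after moving to a suitable symbol. We use the following
observation twice.

\begin{lemma}\label{lem:monoid}
Let $P$ be a submonoid of $G$. If there is a finite set $F$ which meets $xP$ for
every $x\in P$, then $P$ is a group.
\end{lemma}

\begin{proof}
Choose $x\in P$ with $xP\cap F$ minimal, and take $f\in xP\cap F$. For $y\in P$
we have $fy\in P$ and $fyP\subseteq xP$. By minimality $f\in fyP$, so
$y^{-1}\in P$.
\end{proof}

\subsection{Building lids of trivial value}
A wild symbol $A$ is \emph{terminal} if every wild symbol to which it leads also
leads back to $A$. Every wild symbol leads to a terminal one, and a wild symbol
to which a terminal symbol leads is terminal.

Let $A$ be terminal, and write $K=K_A$ and $M=M_A$. By \eqref{eq:conj}, the set
$KM$ is a monoid, and $xKx^{-1}\le K$ for $x\in KM$. Choose
$h\in N_0\setminus K$ and a tour $U$ for $h$. For each wild $B$ to which $A$
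leads, choose a word $e_B$ leading from $B$ to $A$. Let $\RR$ be the regular
language of words $U^npe_B$, where $n\ge0$ and $p$ is a prefix of $U$. Let $F$ be
the finite set of their values, and let $b$ bound their norms. In particular
$b\ge\|U\|$.

\begin{lemma}\label{lem:return}
Let $u$ be a word with $\val u^{\,-1}\in KM$. Suppose that $uU^n$ is internal for
$A$ for every $n$, as is the case when $u$ is a $b$-lid. Then $uv$ is a loop at
$A$ for some $v\in\RR$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:floor} to $A\cdot u$ and the prefixes of powers of $U$. We
obtain $n$ and $U=pp'$ such that $uU^np$ leads from $A$ to a symbol $B$ for which
$p'p$ is internal. If $B$ were tame, Lemma~\ref{lem:tour} and \eqref{eq:conj}
would give $\val u\,h\,\val u^{\,-1}\in K$. As $\val u^{\,-1}\in KM$, this would
imply $h\in K$. So $B$ is wild, and we take $v=U^npe_B$.
\end{proof}

\begin{lemma}\label{lem:group}
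Let $J$ be either $K$ or the trivial subgroup. Suppose that for every $D$ there
is a $D$-lid for $A$ with value in $J$. Then $JM$ is a group, and these lids can
be chosen to be loops.
\end{lemma}

\begin{proof}
Let $x\in JM$, let $w$ have value $x^{-1}$, and let $\lambda$ be a
$(\|w\|+b)$-lid with value in $J$. By (L1) and Lemma~\ref{lem:return}, the word
$\lambda wv$ is a loop for some $v\in\RR$. Hence $\val v\in xJM\cap F$, and $JM$
is a group by Lemma~\ref{lem:monoid}.

Now let $\lambda$ be a $(D+b)$-lid with value in $J$. For some $v\in\RR$, the
$D$-lid $\lambda v$ is a loop. Since $JM$ is a group, there is a loop $m$ such
that $m\lambda v$ has its value in $J$. This loop is a $D$-lid by (L2).
\end{proof}

By Lemmas~\ref{lem:full} and~\ref{lem:proper}, the hypothesis always holds for
$J=K$. We call a terminal symbol a \emph{trap} if it holds for $J=\{1\}$.

\begin{lemma}\label{lem:trap}
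Every wild symbol leads to a trap.
\end{lemma}

\begin{proof}
We may start from the terminal symbol $A$. Fix $D$. By Lemma~\ref{lem:group},
there is a loop $m$ at $A$ which is a $(2D+c)$-lid and has value $k\in K$. Write
\[
k^{-1}=\prod_{i=1}^q\val{s_i'}\,\val{s_i}^{\,-1},
\qquad\text{where } A\cdot s_i=A\cdot s_i'.
\]
We will use these relations to cancel the value of a power of $m$.

Call a word \emph{confined} if its norm is at most $D'=b+\sum_i\|s_i\|$, and let
$\lambda$ be a $D'$-lid for $A$ with value in $K$. Then $\lambda w$ is internal
for every confined $w$. By Lemma~\ref{lem:floor}, there is a confined word $w_0$
such that $\lambda w_0$ leads to a symbol $B$ for which every $z$ with $w_0z$
confined is internal.

For confined $w$, let $F(w)$ be the set of $f\in F$ such that $w$ is a prefix of
a confined word $w'$ of value $f$ with $\lambda w'$ a loop at $A$. Applying
Lemma~\ref{lem:return} to $\lambda ww^{-1}$ shows that $F(w)$ is non-empty. The
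set $F(w)$ can only shrink as $w$ is extended. So there are $f\in F$ and a
confined extension of $w_0$ such that $f\in F(w)$ for all its confined extensions
$w$.

A confined word of value $f$ remains confined when we append any $s_i$. Hence,
for every $n$, we can build a confined word $w_0z$ with
\[
z=z_0\,s_{i_1}z_1\,s_{i_2}z_2\cdots s_{i_{qn}}z_{qn}.
\]
Here the indices run $n$ times through $1,\dots,q$, and each prefix $w$ of $w_0z$
ending with one of the displayed factors $z_j$ has value $f$ and makes
$\lambda w$ a loop. Replace each displayed $s_i$ by $s_i'$, and call the result
$z'$. Then $B\cdot z'=B\cdot z$, so $z'$ leads from $B$ to $A$. Each factor
$s_{i_j}z_j$ has value $1$, and therefore $\val{w_0}\,\val{z'}=fk^{-n}$.

Choose a word $w_1$ of value $f^{-1}\val{w_0}$, and take $n>|w_1|$. Then
$z'm^nw_1$ has value $1$, and it is a $D$-lid for $B$ by Lemma~\ref{lem:stack}
and (L2).

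Some symbol $B$ arises in this way for infinitely many $D$. It has $D$-lids of
value $1$ for all $D$, so $I_B$ is the whole vertex set of $X_B$ by (L1). If $B$
were tame, we would have $N_0\le K_B$, and then $N_0\le K$ by \eqref{eq:conj}.
Thus $B$ is wild, and it is a trap.
\end{proof}

\subsection{Context-free subgroups attached to a trap}
In this subsection $A$ is a trap, so that $M=M_A$ is a group.

\begin{lemma}\label{lem:pad}
There are regular languages $\RR_0$ and $\RR_1$ of words of value $1$ such that
$\RR_0w\RR_1$ contains a loop at $A$ whenever $\val w\in M$. In particular, $M$
is a context-free subgroup.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group}, there is a loop $\ell_0$ of value $1$ which is a
$(2b+c)$-lid. Let $\val w\in M$. By Lemmas~\ref{lem:stack} and~\ref{lem:return},
the word $\ell_0^nwv$ is a loop for some $n$ and some $v\in\RR$. Necessarily
$\val v\in F\cap M$. For each $f\in F\cap M$, fix a loop $m_f$ of value $f^{-1}$.
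Take $\RR_0=\ell_0^*$ and $\RR_1=\{vm_{\val v}\mid v\in\RR,\ \val v\in M\}$. The
words with value in $M$ then form the quotient of the language of loops by
$\RR_0$ on the left and $\RR_1$ on the right.
\end{proof}

A hint may enable the automaton to remove a lid cheaply. The next lemma will let
us alter the computation in that case too.

Let $m$ be a loop, with $A\cdot m=A(t_1,\dots,t_r)$. A hinted word $v$, possibly
empty, \emph{erases $m$ from $i$ to $j$} if $t_i\cdot v=x_j$. Thus $v$ erases a
product $mm'$ of loops from $i$ to $j$ exactly when $v=v'v''$, where, for some
$k$, the word $v'$ erases $m'$ from $i$ to $k$ and $v''$ erases $m$ from $k$ to
$j$. Let $M_{A,k}$ be the submonoid of $M$ consisting of the values of loops
which are erased from $k$ to $k$ by some word of value $1$ in $\Sigma^*$. Call
$k$ \emph{good} if $M_{A,k}$ contains a $V$-kernel.

\begin{lemma}\label{lem:erase}
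For every $D$ there is a non-empty loop $\ell$ of value $1$ with the following
property. Suppose that $v\in\Sigma^*$ erases $\ell$ from $i$ to $j$ and that
$\|v\|\le D$. Then there are a good index $k$ and words $v'$ and $v''$, erasing
$\ell$ from $i$ to $k$ and from $k$ to $j$ respectively, with
$\val{v'v''}=\val v$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the ball of radius $D$ in $G$. For a loop $m$, define a
relation $\tau(m)$ on $\{1,\dots,r\}\times\mathcal B$. It relates $(i,x)$ to
$(j,y)$ if $m$ is erased from $i$ to $j$ by a word labelling a path from $x$ to
$y$ within $\mathcal B$. We have $\tau(mm')=\tau(m')\tau(m)$, so these relations
form a finite monoid $\mathcal T$.

Non-empty loops exist by Lemma~\ref{lem:pad}. Take one whose image lies in the
minimal ideal of $\mathcal T$, follow it by a loop of inverse value, and pass to
a power. This gives a loop $\ell$ of value $1$ such that $e=\tau(\ell)$ is an
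idempotent in the minimal ideal. Then $e\mathcal Te$ is a group with identity
$e$. So there is a finite set $\mathcal E$ of loops such that, for each loop $m$,
some $m'\in\mathcal E$ satisfies $\tau(\ell m\ell m')=e$.

Given $v$ as in the statement, $e$ relates $(i,1)$ to $(j,\val v)$. As $e$ is an
idempotent relation on a finite set, there is a point $\omega=(k,y)$ such that
$e$ relates $(i,1)$ to $\omega$, relates $\omega$ to itself, and relates $\omega$
to $(j,\val v)$. This provides $v'$ and $v''$. It remains to show that $k$ is
good.

Let $\mathcal L$ be the set of loops $m$ for which $\tau(m)$ relates $\omega$ to
itself. Their values lie in $M_{A,k}$. To see that $\mathcal L$ is context-free,
add a letter $\sharp$ with $A\cdot\sharp=x_k$, which sends every other symbol to
a symbol of arity zero. Then $m\in\mathcal L$ if and only if $m\sharp u$ is an
exit word at $k$ for some $u$ in the regular language of closed paths at $y$
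within $\mathcal B$.

By the choice of $\mathcal E$, for each $x\in M$ there is $m'\in\mathcal E$ with
$x^{-1}\val{m'}\in M_{A,k}$. Hence $M_{A,k}$ is a group, by
Lemma~\ref{lem:monoid}. It now follows from Lemma~\ref{lem:pad} that
$\val w\in M_{A,k}$ if and only if $\ell\,\RR_0\,w\,\RR_1\,\ell m'$ meets
$\mathcal L$ for some $m'\in\mathcal E$ with $\val{m'}\in M_{A,k}$. So $M_{A,k}$
is a context-free subgroup, and $k$ is good.
\end{proof}

\subsection{The homomorphism $\varphi$}\label{ssec:phi}
There are finitely many traps, and each has finitely many good indices. We can
therefore choose a homomorphism $\varphi:G\to V$ whose kernel $N$ lies in $N_0$,
in $M_A$ for every trap $A$, and in $M_{A,k}$ for every good index $k$ of a trap
$A$.

\begin{lemma}\label{lem:swap}
Let $A$ be a trap, let $D$ and $\ell$ be as in Lemma~\ref{lem:erase}, and let
$h\in N$. If a word $v$ with $\|v\|\le D$ erases $\ell$ from $i$ to $j$, then
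some loop of value $h$ is erased from $i$ to $j$ by a word of value $\val v$.
\end{lemma}

\begin{proof}
Take $k$, $v'$ and $v''$ from Lemma~\ref{lem:erase}. Some loop $m$ of value $h$
is erased from $k$ to $k$ by a word $u$ of value $1$. Then $v'uv''$ erases
$\ell m\ell$ from $i$ to $j$.
\end{proof}

\section{Random words for elements of $\ker\varphi$}\label{sec:random}

In this section we prove Theorem~\ref{thm:hints}. Let our term automaton accept
$L$, and let $\varphi$ and $N$ be as in Subsection~\ref{ssec:phi}. Fix $g\in N$.
We may assume that $g\ne1$. Fix a word $W_0$ of value $g$ and a tour $U$ for $g$.

\subsection{Sites and probes}
A \emph{site} is a pair $(A,p)$, where $U=pp'$ with $p'$ non-empty and $p'p$ is
internal for $A$. Sites exist by Lemma~\ref{lem:floor}. A site is tame or wild
according as $A$ is. Let $\sigma$ be the number of sites, and let $C$ bound the
increase in the depth of a term caused by one letter. Put
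\[
a=\frac1{1+C|U|},\qquad \delta=\frac a{2\sigma},\qquad \gamma=\frac\delta{2\sigma},
\]
and fix an integer $\kappa>4^{4/\gamma}$. To each site we assign finitely many
words of value $1$, its \emph{probes}.

If $(A,p)$ is tame, then Lemma~\ref{lem:tour} allows us to write
\begin{equation}\label{eq:tame}
\val p^{\,-1}g^{-1}\val p=\prod_{i=1}^q\val{s_i'}\,\val{s_i}^{\,-1},
\qquad\text{where } A\cdot s_i=A\cdot s_i'.
\end{equation}
The probes of this site are the words $ps_i(ps_i)^{-1}$ for $1\le i\le q$.

If $(A,p)$ is wild, choose a word $z$ leading from $A$ to a trap $A^*$. The
probes of this site are
\[
pz\,\ell_k^{\,n_k}\,(pz)^{-1},\qquad 1\le k\le\kappa.
\]
We call $k$ the \emph{level} of the probe and $\ell_k^{\,n_k}$ its \emph{core}.
The loops $\ell_k$ at $A^*$, which depend on the site, and the exponents $n_k$
are chosen as follows.

The loops are chosen for increasing $k$. Let $d_k$ bound the norms of $W_0$, of
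$U$, of all probes of tame sites, and of the words $pz$ and $pz\ell_j$ with $j<k$
for all wild sites. Take $\ell_k$ from Lemma~\ref{lem:erase} with $D=4d_k$.

The exponents are then chosen for decreasing $k$. Let $\Lambda_k$ be the largest
length of a core of level greater than $k$, with $\Lambda_\kappa=0$, and take
\begin{equation}\label{eq:nk}
n_k\ge 8\kappa(\Lambda_k+1)/\gamma.
\end{equation}
Finally, let $\Lambda$ bound the lengths of $W_0$, $U$ and all probes, and put
$\eps=a/(16\Lambda)$.

\subsection{The random word}
Let $W=W_0W_1\cdots W_n$, where the \emph{blocks} $W_1,\dots,W_n$ are chosen
independently. With probability $1-\eps$ a block is $U$. Otherwise we choose a
site uniformly and then one of its probes uniformly. We regard each block as
labelled by these choices. The word $W$ has value $g$, and
$n\le|W|\le\Lambda(n+1)$.

A prefix of $WW$ which does not end strictly inside a core of level at least $k$
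has value $g^ix$, where $0\le i\le2$ and $x$ has length at most $d_k$. Hence:
\begin{equation}\label{eq:norm}
\begin{gathered}
\text{a factor of $WW$ containing no letter of a core}\\
\text{of level at least $k$ has norm at most $4d_k$.}
\end{gathered}
\end{equation}

Below, $\eta>0$ is taken sufficiently small in terms of the data fixed so far,
and then $n$ is taken sufficiently large. A \emph{reading} of $W$ is a hinted
word obtained from a cyclic permutation of $W$ by inserting $H\le\eta|W|$ hints.
The cyclic permutation cuts one of $W_0,\dots,W_n$, possibly at its start. The
uncut blocks are \emph{whole}. We count a hint as part of the $W_i$ which
contains the next letter from $\Sigma$, if there is one.

Run the automaton on a reading. A whole block is \emph{ready} for the site
$(A,p)$ if $t\cdot p$ has root $A$, where $t$ is the term at the start of the
block. This does not depend on the block itself.

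\begin{lemma}\label{lem:ready}
If $W$ has at most $2\eps n$ probes, then in every reading some site has at least
$\delta n$ ready blocks.
\end{lemma}

\begin{proof}
Call a position in the reading \emph{free} if the next $|U|$ letters form an
internal hinted word for the current root. Move through the reading until fewer
than $|U|$ letters remain. From a free position, advance by one letter, which
raises the depth by at most $C$. From any other position, advance along an exit
word for the root, which uses at most $|U|$ letters and lowers the depth. If we
make $f$ steps of the first kind, we make at most $Cf+O(1)$ of the second. Hence
there are at least $an-O(1)$ free positions.

All but at most $2\Lambda(2\eps n+H+3)+H$ positions lie in a hint-free whole
block $U$ which is directly followed by another. Since $4\Lambda\eps=a/4$, at
least $an/2$ free positions lie in such blocks. If such a position follows the
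prefix $p$ of its block and the current root is $A$, then $(A,p)$ is a site for
which the block is ready. Distinct positions give distinct pairs of a block and a
site, so some site occurs at least $\delta n$ times.
\end{proof}

A partition of a linearly ordered set is \emph{non-crossing} if there are no
$P<P'<Q<Q'$ with $P,Q$ in one class and $P',Q'$ in another. This property is
invariant under rotating the order. The number of non-crossing partitions of
$\rho$ points is a Catalan number, and is at most $4^\rho$.

\begin{lemma}\label{lem:random}
There is $\beta>0$ such that, for small $\eta$, the following hold with
probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item The word $W$ has at most $2\eps n$ probes.
\item Suppose that $W$ has $\rho$ probes of wild sites. They admit no
non-crossing partition into at most $\rho-\gamma\eps n/2$ classes on each of
which the level is constant.
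\item Consider any reading, and any site with at least $\delta n$ ready blocks.
If the site is wild, at least $\gamma\eps n$ of these blocks are probes of this
site. If it is tame, the sequence of these blocks contains at least $\beta n$
disjoint runs of consecutive terms, each consisting of the probes of this site in
order.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the law of large numbers. For (2), condition on the positions and
sites of the probes, and assume (1). The levels are independent and uniform, so
they are constant on the classes of a given partition into $\rho'$ classes with
probability $\kappa^{\rho'-\rho}$. Thus (2) fails with probability at most
$4^{2\eps n}\kappa^{-\gamma\eps n/2}$, which tends to $0$.

For (3), specify a reading by the index of the cut factor, the offset of the cut,
and the list of hints, recording for each hint the number of letters from
$\Sigma$ which precede it. A binomial estimate shows that, for large $n$, there
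are at most $e^{\theta n}$ specifications, where $\theta\to0$ as $\eta\to0$.

Fix a specification and a site, and condition on the cut factor. Reveal the other
blocks in the order in which they are read. Whether a block is ready is known
before it is revealed. By optional skipping \cite{doob}, the successive ready
blocks are independent and have the original distribution. (If there are fewer
than $\delta n$, continue the sequence with fresh independent blocks.)

Consider the first $\lceil\delta n\rceil$ terms of this sequence. For a wild
site, the expected number of its probes among them is at least $2\gamma\eps n$.
For a tame site with $q$ probes, divide the terms into consecutive groups of $q$.
Each group is a run of the required kind with probability $(\eps/(\sigma q))^q$,
independently of the others. By Chernoff's inequality there are
$\alpha,\beta>0$, independent of $\eta$, such that (3) fails for this
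specification and site with probability at most $e^{-\alpha n}$ for large $n$.
Choose $\eta$ so that $\theta<\alpha$, and sum over the specifications and sites.
\end{proof}

\subsection{Altering an accepting computation}

\begin{proof}[Proof of Theorem~\ref{thm:hints}]
Take $W$ satisfying the conclusions of Lemma~\ref{lem:random}, and suppose that
some reading of $W$ is accepted. We will produce an accepted hinted word of value
$1$, contrary to the hypothesis on $L$. Note that the reading acquires value $1$
if we alter some whole blocks so that the product of the values of
$W_1,\dots,W_n$ becomes $g^{-1}$. By Lemma~\ref{lem:ready}, some site $(A,p)$ has
at least $\delta n$ ready blocks.

\medskip
\noindent\emph{Suppose that the site is tame.}
Of the runs in Lemma~\ref{lem:random}(3), at most $H$ contain a hint, and at most
one has blocks on both sides of $W_0$. As $\eta$ is small, some run has neither
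property. In its blocks, replace $ps_i(ps_i)^{-1}$ by $ps_i'(ps_i)^{-1}$. These
blocks are ready, so the term at the end of each is unchanged, and the new hinted
word is accepted. By \eqref{eq:tame} it has value $1$.

\medskip
\noindent\emph{Suppose that the site is wild.}
Let $z$ and $A^*$ be as in the definition of its probes, and put
$h=\val{pz}^{\,-1}g^{-1}\val{pz}\in N$. A \emph{hit} is a hint-free ready block
which is a probe of this site. There are at least $\gamma\eps n-H$ hits. At the
start of the core of a hit, the root is $A^*$. We say that the hit \emph{opens}
there, and that it \emph{closes} once the hinted word read since its opening is
an exit word for $A^*$.

If some hit never closes, insert a loop of value $h$ just before its core. Such a
loop exists because $N\le M_{A^*}$. Everything read afterwards is internal for
$A^*$, so the final root is unchanged, and we have an accepted hinted word of
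value $1$. We may therefore assume that every hit closes. If a hit $P'$ opens
while $P$ is open, then $P'$ closes no later than $P$.

Let $P$ be a hit of level $k$. The hinted word read between the end of its core
and its closing factors as $v_0v_1\cdots v_{n_k}$. Here $v_0$ is an exit word for
$A^*$ at some index $j_0$, and $v_i$ erases the $i$-th last copy of $\ell_k$ from
$j_{i-1}$ to $j_i$.

Suppose that some $v_i$ with $i\ge1$ is hint-free and has norm at most $4d_k$. By
Lemma~\ref{lem:swap}, we can replace the corresponding copy of $\ell_k$ by a loop
of value $h$, and $v_i$ by a word of the same value which erases this loop from
$j_{i-1}$ to $j_i$. The term at the closing of $P$ is unchanged, so again we have
an accepted hinted word of value $1$. In view of \eqref{eq:norm}, we may
therefore assume the following: for every hit, of level $k$ say, each of
$v_1,\dots,v_{n_k}$ contains a hint or a letter of a core of level at least $k$.
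We show that this contradicts Lemma~\ref{lem:random}(2).

A letter of the reading \emph{belongs} to the innermost hit which is open while
it is read, if there is one. The \emph{parent} of a hit is the innermost other
hit which is open while the first letter of its core is read. Any hit which opens
during one of the factors $v_i$ of $P$ closes by the end of that factor.
Consequently, each of $v_1,\dots,v_{n_k}$ contains one of the following:
\begin{enumerate}
\item[(a)] a hint, or a letter of a core of level greater than $k$, which belongs
to $P$;
\item[(b)] the first letter of the core of a hit whose parent is $P$;
\item[(c)] a letter of a core of level $k$ which belongs to $P$.
\end{enumerate}
Each letter belongs to at most one hit, and each hit has at most one parent. So,
by \eqref{eq:nk}, the number of hits of level $k$ for which (c) never occurs is
at most
\[
\frac{H+2\eps n\Lambda_k+2\eps n}{n_k}\le H+\frac{\gamma\eps n}{4\kappa}.
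\]
For small $\eta$ we have $(\kappa+1)H\le\gamma\eps n/4$. Summing over $k$, we
find that (c) occurs for at least $\gamma\eps n/2$ hits. For each such hit $P$,
choose a letter as in (c), and draw an arc from $P$ to the probe containing it.

Order the probes of wild sites as they occur in the reading, placing the cut
probe last if there is one. This is a rotation of their order in $W$. Each arc
joins a hit to a later probe of the same level. Each probe is the start of at
most one arc, so the arcs form a forest.

No two arcs cross. Indeed, suppose that there were arcs from $P$ to $Q$ and from
$P'$ to $Q'$ with $P<P'<Q<Q'$. Then $P'$ would be open throughout $Q$, and no
letter of $Q$ could belong to $P$. The components of the forest therefore form a
non-crossing partition with at most $\rho-\gamma\eps n/2$ classes, on each of
which the level is constant. This is the required contradiction.
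\end{proof}

\section{Embedding groups in $V$}\label{sec:final}

We can now prove the remaining statements of the introduction. Given a
homomorphism $G\to V$ and a finite binary word $\alpha$, the words which move the
point $\alpha0^\omega$ form a deterministic context-free language. The automaton
keeps the current image of this point on its stack, omitting the final zeros.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(1) implies (2).} We recall the argument of \cite{ls}. Choose $k$ such that
each letter of $\Sigma$ acts on every infinite binary word by replacing its first
$k$ digits. The letters then also act on finite binary words of length at least
$k$.

Let $w=a_1\cdots a_n$ be non-trivial. Taking for $\alpha_0$ a long prefix of a
point moved by $w$, we obtain words $\alpha_i=\alpha_{i-1}\cdot a_i$, all of
length at least $k$, with $\alpha_n\ne\alpha_0$. If all of them are longer than
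$k$, they share their last digit, and we may delete it. So we may assume that
$|\alpha_i|=k$ for some $i$. Now $w$ moves $\alpha_00^\omega$ or
$\alpha_010^\omega$, and hence $a_{i+1}\cdots a_na_1\cdots a_i$ moves
$\alpha_i0^\omega$ or $\alpha_i10^\omega$. Thus $coWP(G)$ is the cyclic closure
of the set of words which move one of the points $\alpha0^\omega$ with
$|\alpha|=k+1$.

\medskip
\noindent\emph{(2) implies (3).} A single initial guess selects one of the
deterministic automata.

\medskip
\noindent\emph{(3) implies (1).} Take a pushdown automaton as in (3), and
introduce one hint for each transition which competes with another. Replace each
such transition by a move which reads its hint and enters a new state, from which
only that transition can be performed. The new automaton is deterministic. Its
language $L$ contains no hinted word of value $1$, and every non-trivial word of
length $n$ has a cyclic permutation which can be turned into a word of $L$ by
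inserting $o(n)$ hints. Hence the homomorphism $\varphi$ of
Theorem~\ref{thm:hints} has trivial kernel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
Given such a language, Theorem~\ref{thm:hints} with no hints shows that
$g\notin\ker\varphi$. Conversely, a non-trivial image of $g$ in $V$ moves some
point $\alpha0^\omega$, and we take the language of words moving this point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syntactic}]
Let the syntactic monoid be the group $G$, and let $Y\subseteq G$ be the image of
the language. Then $Y$ is not a union of cosets of a non-trivial normal subgroup.
Deterministic context-free languages are closed under inverse homomorphisms, so
some term automaton accepts the words over $\Sigma$ with value in $Y$. Let $N$ be
the $V$-kernel of Subsection~\ref{ssec:phi}, whose construction makes no
assumption on the accepted language. It suffices to show that $N$ lies in
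$Z=\{x\in G\mid xY=Y\}$.

Suppose that a word $u$ takes the initial term to a term with root $A$. If
$A\cdot s=A\cdot s'$, then $usw$ and $us'w$ are accepted for the same words $w$.
Hence $\val u\,K_A\,\val u^{\,-1}\le Z$. Suppose also that $A$ is a trap, let $m$
be a loop at $A$, and let $\ell_0$ be as in the proof of Lemma~\ref{lem:pad}. For
$n>|w|$ the word $\ell_0^nw$ is internal for $A$, so $um\ell_0^nw$ is accepted if
and only if $u\ell_0^nw$ is. Hence $\val u\,M_A\,\val u^{\,-1}\le Z$, and
therefore $N\le Z$.

By Lemma~\ref{lem:trap}, we may now assume that every root reached from the
initial term is tame. Let $g\in N$, and let $U$ be a tour for $g$. By
Lemma~\ref{lem:floor}, there are $n$ and $U=pp'$ such that $U^np$ takes the
initial term to a term with a root $A$ for which $p'p$ is internal.
Lemma~\ref{lem:tour} gives $g\in\val p\,K_A\,\val p^{\,-1}\le Z$. Thus $N$ is
trivial, and $G$ embeds into $V$.

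Finally, the words in the generators of $V$ which fix $0^\omega$ form a
deterministic context-free language. Its syntactic monoid is $V$, since the
stabiliser of $0^\omega$ has trivial normal core.
\end{proof}

\end{document}
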